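\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Hull}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{Minimisers of the Allen-Cahn equation on hyperbolic groups with general potentials and measurable boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the minimal Dirichlet problem at infinity for the Allen-Cahn equation on a non-elementary hyperbolic group, for every coupling constant and for vector-valued potentials with any number of possibly degenerate wells. The minimisers approach their phases exponentially fast away from a convex hull, with constants that depend only on the Cayley graph. Existence extends to all non-amenable graphs of bounded degree under a summability condition on the data, which we show to be sharp. For scalar potentials with isolated wells, and for non-degenerate systems, we then drop all topological assumptions on the data: every Borel assignment of phases to the boundary is attained almost everywhere by a global minimiser, with respect to any given finite measure. The asymptotic Plateau problem for partitions is a special case.
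\end{abstract}

\section{Introduction}

Let $G$ be a non-elementary word-hyperbolic group, let $\Gamma$ be its Cayley graph for a finite symmetric generating set, and let $\overline G=G\cup\p G$ be its compactification by the boundary at infinity. We write $g\sim h$ for adjacent vertices and $E$ for the set of edges. For $\rho>0$ and $x:G\to\R^m$, the Allen-Cahn equation is
\begin{equation}\label{AC}
\rho\sum_{h\sim g}(x_h-x_g)-V'(x_g)=0,\qquad g\in G.
\end{equation}
It is the Euler-Lagrange equation of the formal action
\[
W(x)=\frac\rho2\sum_{gh\in E}|x_g-x_h|^2+\sum_{g\in G}V(x_g).
\]
A \emph{global minimiser} is a map whose action cannot be lowered by a change at finitely many vertices. It solves (\ref{AC}) wherever $V$ is differentiable.

Throughout, $V:\R^m\to[0,\infty]$ is lower semicontinuous, and $K\subset\R^m$ is a compact convex set of diameter $M>0$ whose nearest point projection $P_K$ satisfies
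\begin{equation}\label{K}
V\circ P_K\le V.
\end{equation}
A \emph{well} is a zero of $V$ in $K$, and we assume that there is at least one. Condition (\ref{K}) serves only to keep minimisers bounded. For a scalar potential with zeros $c_0<c_1$ it holds automatically, with $K=[c_0,c_1]$. For systems it holds with $K$ a large ball, if $V$ is radially non-decreasing near infinity.

\begin{definition}\label{dp}
Let $(U_c)$ be a family of pairwise disjoint open subsets of $\p G$, indexed by points $c\in K$. A global minimiser $x:G\to K$ solves the \emph{minimal Dirichlet problem at infinity} for $(U_c)$ if $x_g\to c$ whenever $g\to\xi\in U_c$.
\end{definition}

Mramor \cite{M1} solved this problem for a scalar Morse potential, two wells, small $\rho$, and two complementary regular open sets. In \cite{M2} he removed the restriction on $\rho$ and passed to a class of hyperbolic graphs, still for a scalar potential with two non-degenerate wells. We prove the following.

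\emph{General potentials, with uniform estimates} (theorem \ref{dirichlet}). The problem is solvable for every $\rho>0$, every $V$ as above, and every family $(U_c)$ indexed by wells. Moreover,
\[
|x_g-c|\le CM\,e^{-\alpha\, d(g,\Hull_c)}\qquad\text{for all $g$ and $c$,}
\]
where $\Hull_c$ is the union of the geodesics with both ends in $\p G\setminus U_c$. The constants $C,\alpha>0$ depend only on $\Gamma$, and not on $\rho$, $V$, $m$ or the data.

\emph{A sharp condition in place of hyperbolicity} (theorem \ref{general} and proposition \ref{sharp}). On any non-amenable graph of bounded degree, wells can be prescribed along the superlevel sets of a function whose increments over the edges, listed as $a_1\ge a_2\ge\cdots$, satisfy $\sum a_i/i<\infty$. On no such graph can this condition on $(a_i)$ be weakened. This solves the problem on all Floyd boundaries of these graphs, and hence for non-elementary relatively hyperbolic groups. For hyperbolic graphs, the isoperimetric exponent $4D/(4D+1)$ of \cite{M2} is lowered to any positive exponent above $1-1/D$ (corollary \ref{compactifications}).

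\emph{Measurable data} (theorem \ref{measurable}). Let $V$ be scalar with isolated zeros $c_0<c_1$, and let $\rho>0$. For \emph{every} Borel set $D_0\subset\p G$ and every finite Borel measure $\nu$ on $\p G$, there is a global minimiser which tends to $c_0$ along the geodesic rays to $\nu$-almost every point of $D_0$, and to $c_1$ along the rays to $\nu$-almost every other point. The same holds for systems with finitely many non-degenerate wells. Here both $D_0$ and its complement may have empty interior, in which case definition \ref{dp} prescribes nothing.

For $m\ge2$ the last result needs a local condition at the wells (definition \ref{attracting}), and we do not know whether it is enough that they be isolated. We also do not treat data that vary continuously along a continuum of wells.

\subsection{Motivation}

The model for these questions is the Dirichlet problem at infinity for harmonic functions, solved in negative curvature by Anderson \cite{An} and Sullivan \cite{Su}, and on hyperbolic graphs by Ancona \cite{Anc}. Holopainen, Lang and V\"ah\"akangas \cite{HLV} treated $p$-harmonic functions on hyperbolic metric measure spaces, and Karlsson \cite{Ka} studied random walks and the Floyd boundary. In the linear theory, bounded measurable data are attained almost everywhere for the harmonic measure, by the Poisson integral. The Allen-Cahn equation has no such representation, and we know of no earlier result on its minimisers with measurable data at infinity.

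On the real hyperbolic space, Pisante and Ponsiglione \cite{PP} constructed scalar minimisers with prescribed phases. For minimal surfaces, the prototype of our convex hull estimate is the Morse lemma of Bangert and Lang \cite{BL}, see also \cite{La}. From \cite{BL,M1,M2} we take the idea of cutting off the wrong phase along many separating sets and comparing the cost with an isoperimetric inequality. We apply it to the $\ell^2$-mass of $x-c$, and not to a transition set. The potential then drops out of the estimate, and no comparison principle is needed. The norm $\sum a_i/i$ is that of the Macaev ideal, which appears in Voiculescu's work on capacities \cite{Vo}.

Configurations with several distant interfaces were constructed by Mazzeo and S\'aez \cite{MS} for the Allen-Cahn equation on hyperbolic space. Infinite sparse families of interfaces occur for spin systems on trees and planar hyperbolic lattices in \cite{GRS,CKL,DCL}. Our result on measurable data rests on a gluing statement of this kind for global minimisers, valid on every non-amenable hyperbolic graph. Its proof uses a truncation in the spirit of the maximum principle of Alikakos and Fusco \cite{AF}.

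\subsection{Outline}

Section \ref{geometry} collects the geometry. In section \ref{variational} we reduce minimality to one inequality for a non-negative scalar function. Section \ref{DP} contains the main lemma about this inequality and its consequences for open data. Measurable data are treated in section \ref{meas}, and the asymptotic Plateau problem in section \ref{plateau}.

\section{Hyperbolic groups and graphs}\label{geometry}

From now on $\Gamma=(G,E)$ is an infinite connected graph with degrees at most $b\ge2$, graph distance $d$ and base vertex $o$. We write $|g|=d(o,g)$, $\B_n(g)$ for the closed ball of radius $n$ about $g$, and $\B_n=\B_n(o)$. Note that $\#\B_n(g)\le b^{n+1}$.

\subsection{Boundaries of sets and the isoperimetric profile}

Let $\p_EB$ be the set of edges with exactly one endpoint in $B$. We say that $\Gamma$ has \emph{isoperimetric exponent} $\theta\in(0,1]$ if, for some $\kappa>0$, all finite sets satisfy $\#\p_EB\ge\kappa(\#B)^\theta$. The graph is \emph{non-amenable} if this holds with $\theta=1$. This is the case for non-elementary hyperbolic groups, since they contain free subgroups of rank two. On a non-amenable graph we denote by $\lambda$ the best constant in
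\begin{equation}\label{poincare}
\sum_{gh\in E}|v_g-v_h|^2\ge\lambda\sum_g|v_g|^2\qquad\text{for finitely supported }v:G\to\R^m.
\end{equation}
Cheeger's inequality gives $\lambda\ge\kappa^2/(2b)>0$.

\subsection{The boundary at infinity}

For the rest of this section $\Gamma$ is Gromov-hyperbolic. We use the following standard facts, see \cite[chapter III.H]{BH} and \cite[chapter 4]{BHK}. Any two points of $\overline G$ are joined by a geodesic. There is a $\delta$ such that geodesic triangles with vertices in $\overline G$ are $\delta$-slim, and such that the Gromov product $(a|a')_o$ differs by at most $\delta$ from the distance between $o$ and any geodesic from $a$ to $a'$. For a small $\eps>0$, the path metric with density $e^{-\eps d(o,\cdot)}$ extends to the \emph{visual metric} $d_\eps$. It induces the compact topology of $\overline G$ and satisfies
\begin{equation}\label{visual}
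C_1^{-1}e^{-\eps(a|a')_o}\le d_\eps(a,a')\le C_1e^{-\eps(a|a')_o}\qquad\text{for distinct }a,a'\in\overline G.
\end{equation}
The constants $\delta,\eps,C_1$ do not depend on $o$.

Below, $C_L\ge1$ denotes constants that depend only on $L$ and $\Gamma$. It is immediate from the definition of $d_\eps$ that an edge $gh$ has length at most $e^{-\eps\min(|g|,|h|)}$, that $e^{-\eps|g|}\le\eps\,d_\eps(g,\p G)$, and that
\begin{equation}\label{ray}
d_\eps(g,a)\le C_Le^{-\eps|g|}\quad\text{if $g$ is within distance $L$ of a geodesic from $o$ to $a$.}
\end{equation}
We say that $g\to\xi\in\p G$ \emph{conically} if $g$ tends to $\xi$ within bounded distance of a geodesic ray.

\begin{lemma}\label{packing}
For every $\Lambda\ge1$ there is an integer $\mathcal N(\Lambda)$ such that, for all $r>0$, an $r$-separated subset of a closed ball of radius $\Lambda r$ in $\p G$ has at most $\mathcal N(\Lambda)$ points.
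\end{lemma}

\begin{proof}
Let $C_0$ be the constant in (\ref{ray}) for $L=0$, and let $n\ge0$ be the least integer with $2C_0e^{-\eps n}<r$. To each point of the set assign the $n$-th vertex of a ray from $o$ to it. These vertices are distinct, and their mutual visual distances are at most $(2\Lambda+1)r$. By (\ref{visual}) and the choice of $n$, their mutual Gromov products are at least $n-C$, with $C$ depending only on $\Lambda$ and $\Gamma$. So they lie in a set of diameter $2C$ in $\Gamma$.
\end{proof}

\subsection{Hulls, walls and cut-off functions}

A set $Y\subset G$ is \emph{$k$-quasi-convex} if every geodesic with endpoints in $Y$ stays within distance $k$ of $Y$. The \emph{hull} $\Hull(Z)$ of $Z\subset\overline G$ is the set of vertices on geodesics joining two distinct points of $Z$. By slimness of triangles, the $L$-neighbourhood of a hull is $k$-quasi-convex with $k$ depending only on $\delta$ and $L$.

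For $\xi\in\p G$ and $r>0$ let $\mathcal O(\xi,r)=\{a\in\overline G: d_\eps(a,\xi)<r\}$. The \emph{wall} $Y(\xi,r)$ is the hull of the set of endpoints of the edges in $\p_E(\mathcal O(\xi,r)\cap G)$.

\begin{lemma}\label{walls}
If $d(g,\Hull(Z))\le L$, then $d_\eps(g,Z)\le C_Le^{-\eps|g|}$. If $d(g,Y(\xi,r))\le L$, then
\begin{equation}\label{wall}
|d_\eps(g,\xi)-r|\le C_Le^{-\eps|g|}\quad\text{and}\quad e^{-\eps|g|}\le C_Lr.
\end{equation}
\end{lemma}

\begin{proof}
Let $g$ be within distance $L$ of a geodesic joining distinct points $a,a'\in Z$. Then $g$ is within $L+\delta$ of a geodesic from $o$ to one of them, say $a$, and (\ref{ray}) gives the first claim. Also $|g|\ge(a|a')_o-L-\delta$, so $e^{-\eps|g|}\le C_L\diam Z$ by (\ref{visual}).

For a wall, $a$ is an endpoint of an edge leaving $\mathcal O(\xi,r)$, and $|a|\ge|g|-L-\delta$. Hence $|d_\eps(a,\xi)-r|\le e^{-\eps(|a|-1)}\le C_Le^{-\eps|g|}$, which gives the first part of (\ref{wall}). Every vertex $h\in\mathcal O(\xi,r)$ has $e^{-\eps|h|}\le\eps r$. So $\diam Z$ is at most a constant times $r$, which gives the second part.
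\end{proof}

\begin{lemma}\label{cutoff}
For every $k$ there are an integer $R\ge1$ and constants $A\ge1$, $\beta\in(0,1)$ with the following property. Let $Y\ne\varnothing$ be $k$-quasi-convex, and let $s\in G$ satisfy $L:=d(s,Y)\ge R$. Then there is a continuous $\psi:\overline G\to[0,1]$ which equals $1$ on $\B_{L-R}(s)$, vanishes near the closure $\overline Y$, and satisfies
\[
\#\{gh\in E:|\psi_g-\psi_h|>t\}\le At^{-1/\beta}\qquad\text{for }0<t\le1.
\]
\end{lemma}

\begin{proof}
Take as base vertex $o$ a point of $Y$ nearest to $s$. Let $j=\lfloor k+\delta\rfloor+1$ and assume $R\ge j$. The $j$-th vertex of a geodesic $[o,s]$ has distance $j>k+\delta$ from $Y$. For $y\in Y$ it is therefore not $\delta$-close to $[o,y]$, so it is $\delta$-close to $[s,y]$. Thus $(s|y)_o\le j+2\delta$, and (\ref{visual}) gives $d_\eps(s,\overline Y)\ge3\tau$ for some $\tau>0$ depending only on $k$ and $\Gamma$.

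For $g\in\B_{L-R}(s)$ we have $(g|s)_o\ge L-d(g,s)\ge R$, so $d_\eps(g,s)\le\tau$ if $R$ is large. Put $\psi=\min\{1,(2-d_\eps(s,\cdot)/\tau)_+\}$. An edge on which $\psi$ varies by more than $t$ has an endpoint $g$ with $e^{-\eps|g|}>\tau t$. The bound $\#\B_n\le b^{n+1}$ now gives the claim with $\beta=\min\{\eps/\log b,1/2\}$.
\end{proof}

\section{The variational problem}\label{variational}

Hyperbolicity is not used in this section.

\subsection{Minimal solutions}

For a finite set $\Omega\subset G$, let $W_\Omega$ be the part of $W$ coming from the vertices in $\Omega$ and the edges that meet $\Omega$. A map $x:G\to\R^m$ is a \emph{minimiser on $\Omega$} if $W_\Omega(x)\le W_\Omega(x')$ for every $x':G\to\R^m$ that agrees with $x$ outside $\Omega$. Then $W_\Omega(x)<\infty$, because there is a well, and $x$ is a minimiser on every subset of $\Omega$. A global minimiser is a minimiser on every finite set.

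\begin{lemma}\label{existence}
Let $F:G\to K$. For each $N$ there is a minimiser $x^N:G\to K$ on $\B_N$ which equals $F$ outside $\B_N$. A subsequence of $(x^N)$ converges pointwise, and its limit is a global minimiser.
\end{lemma}

\begin{proof}
The map $P_K$ is $1$-Lipschitz and satisfies (\ref{K}), so it suffices to minimise over the compact set $K^{\B_N}$, on which $W_{\B_N}$ is lower semicontinuous. Since $K^G$ is compact, a subsequence converges to some $x$. Let $x'$ agree with $x$ outside a finite set $\Omega$, and let $\tilde x^N$ equal $x'$ on $\Omega$ and $x^N$ elsewhere. Along the subsequence, $W_\Omega(x)\le\liminf W_\Omega(x^N)\le\lim W_\Omega(\tilde x^N)=W_\Omega(x')$.
\end{proof}

We call any such limit a minimiser \emph{generated by $F$}.

\subsection{Stable phases}

For $\theta\in(0,1]$ put $J(s)=\min\{s,s^\theta\}$. For $z:G\to[0,1]$ and $B\subset G$ put
\[
\|z\|_B^2=\sum_{g\in B}z_g^2,\qquad\Phi_B(z)=\sum_{g\in B,\ h\notin B,\ g\sim h}z_gz_h.
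\]
Minimality will be used mainly through the inequality
\begin{equation}\label{star}
J(\|z\|_B^2)\le Q\,\Phi_B(z).
\end{equation}

\begin{definition}
A point $c\in K$ with $V(c)<\infty$ is \emph{$\theta$-stable} if there is a $\mu>0$ such that
\[
W(c+v)-W(c)\ge\mu\,J\Big(M^{-2}\sum_g|v_g|^2\Big)
\]
for every finitely supported $v$ such that $c+v$ takes values in $K$.
\end{definition}

\begin{lemma}\label{stable}
\begin{enumerate}
\item[(1)] On a non-amenable graph every well is $1$-stable, with $\mu=\rho\lambda M^2/2$.
\item[(2)] If $\Gamma$ has isoperimetric exponent $\theta$, then every well $c$ near which $V(u)\ge\kappa'|u-c|^2$, for some $\kappa'>0$, is $\theta$-stable.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) is (\ref{poincare}) together with $V\ge0=V(c)$. For (2), let the lower bound hold for $|u-c|\le2r$. Put $\mathcal E=W(c+v)-W(c)$ and $B=\{|v|>2r\}$. An edge from $B$ to $h\notin B$ either contributes at least $\rho r^2/2$ to $\mathcal E$, or has $V(c+v_h)\ge\kappa'r^2$. Hence $\kappa(\#B)^\theta\le\#\p_EB\le C\mathcal E$. Moreover $M^{-2}\sum|v_g|^2\le\#B+\mathcal E/(\kappa'M^2)$. The claim follows because $J$ is increasing and subadditive.
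\end{proof}

\begin{lemma}\label{caccioppoli}
Let $c$ be $\theta$-stable, let $x:G\to K$ be a minimiser on $\Omega$, and put $z=|x-c|/M$. Then (\ref{star}) holds with $Q=\rho M^2/\mu$ for every $B\subset G$ such that $x=c$ on $B\setminus\Omega$. For a well on a non-amenable graph, it holds with $\theta=1$ and $Q=2/\lambda$.
\end{lemma}

\begin{proof}
Let $v=x-c$ on $B$ and $v=0$ elsewhere. Then $v$ is supported in $\Omega$, and expanding the squares gives
\[
0\ge W_\Omega(x)-W_\Omega(x-v)=W(c+v)-W(c)-\rho\sum_{g\in B,\ h\notin B,\ g\sim h}(x_g-c)\cdot(x_h-c).
\]
Hence $\mu J(\|z\|_B^2)\le\rho M^2\Phi_B(z)$.
\end{proof}

\subsection{Truncation at a well}

To control infinitely many interfaces at once, we need a version of $z$ that cannot be small everywhere near a vertex without vanishing there.

\begin{definition}\label{attracting}
A well $c$ is \emph{attracting} if there is an $r_0>0$ with the following property. For every $\eta>0$ there are a $\gamma>0$ and a closed convex set $\mathcal C$, with $c\in\mathcal C\subset\{|u-c|\le\eta\}$ and nearest point projection $P$, such that every $u\notin\mathcal C$ satisfies
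\[
V(Pu)\le\eta,\qquad\text{and}\qquad V(u)\ge V(Pu)+\gamma|u-Pu|\ \text{ if }|u-c|\le r_0.
\]
\end{definition}

\begin{lemma}\label{examples}
A well $c$ is attracting in each of the following cases:
\begin{enumerate}
\item[(1)] $m=1$ and $c$ is an isolated zero of $V$;
\item[(2)] $V$ is $C^1$ near $c$ and $V'(u)\cdot(u-c)>0$ for $u\ne c$ near $c$, for instance if $V$ is $C^2$ and $c$ is non-degenerate;
\item[(3)] $V(u)\ge\gamma|u-c|$ near $c$, for some $\gamma>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (2) take a small ball about $c$, and for (3) take $\mathcal C=\{c\}$. For (1), let $V>0$ on $\{0<|u-c|\le r_0\}$. Let $u_+$ and $u_-$ minimise $V(u)-\gamma|u-c|$ on $[c,c+r_0]$ and on $[c-r_0,c]$, respectively. Then $V(u_\pm)\le\gamma r_0$, so $u_\pm\to c$ as $\gamma\to0$ by lower semicontinuity. For small $\gamma$ the interval $\mathcal C=[u_-,u_+]$ has the required properties.
\end{proof}

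\begin{lemma}\label{truncation}
Let $\Gamma$ be non-amenable, let $\mathcal Z$ be a finite set of attracting wells, and let $\eta>0$. There are closed convex sets $\mathcal C_c$, $c\in\mathcal Z$, with $c\in\mathcal C_c\subset\{|u-c|\le\eta\}$, and a $\sigma>0$, such that the following holds. Let $x:G\to K$ be a minimiser on $\Omega$, let $F:G\to\mathcal Z$, and put $z_g=\dist(x_g,\mathcal C_{F_g})/M$. Suppose that $z=0$ on $B\setminus\Omega$, and that $F$ is constant on each edge that meets $B$. Then
\begin{enumerate}
\item[(1)] inequality (\ref{star}) holds with $\theta=1$ and $Q=4/\lambda$;
\item[(2)] if $g\in B$ and $z_g>0$, then $z_h\ge\sigma$ for some $h\in\B_1(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may use the same $r_0$ for all $c\in\mathcal Z$, and assume that $\eta\le\min\{r_0/2,\rho\lambda r_0^2/16\}$. Take $\mathcal C_c$ and a common $\gamma$ from definition \ref{attracting}. Let $p_g$ be the projection of $x_g$ to $\mathcal C_{F_g}$, and let $v_g=x_g-p_g$. Along an edge $gh$ that meets $B$ the convex set does not change, so $v_g\cdot(p_g-p_h)\ge0$ and $v_h\cdot(p_h-p_g)\ge0$. Therefore
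\begin{align*}
|x_g-x_h|^2-|p_g-p_h|^2&\ge|v_g-v_h|^2,\\
|x_g-x_h|^2-|p_g-x_h|^2&\ge|v_g|^2-2|v_g||v_h|.
\end{align*}
Compare $x$ with the map that equals $p$ on $B$ and $x$ elsewhere. Use the first inequality on edges inside $B$, the second on edges leaving $B$, and then (\ref{poincare}) for $v\mathbf 1_B$. This gives
\begin{equation}\label{trunc}
\frac{\rho\lambda}2M^2\|z\|_B^2+\sum_{g\in B,\ z_g>0}\big(V(x_g)-V(p_g)\big)\le\rho M^2\Phi_B(z).
\end{equation}
If $|x_g-F_g|\le r_0$, the term of the sum at $g$ is at least $\gamma Mz_g$. Otherwise $Mz_g\ge r_0/2$, and the term is at least $-\eta\ge-\rho\lambda M^2z_g^2/4$. This proves (1).

For (2), either $z_g\ge r_0/(2M)$, or $|x_g-F_g|\le r_0$. In the second case, (\ref{trunc}) for the set $\{g\}$ gives $\sum_{h\sim g}z_h\ge\gamma/(\rho M)$.
\end{proof}

\section{Minimal Dirichlet problem at infinity}\label{DP}

\subsection{Main lemma}

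The next lemma bounds the mass of $z$ on a superlevel set of $\psi$. The bound does not depend on the size of the support of $z$, so it survives the limit $N\to\infty$.

\begin{lemma}[Main lemma]\label{main}
Let $z:G\to[0,1]$ and $\psi:G\to[0,\infty)$ be such that $\{z>0\}\cap\{\psi>0\}$ is finite. Suppose that (\ref{star}) holds for all the sets $B=\{\psi>t\}$, $t\ge0$. Let $a_1\ge a_2\ge\cdots$ be the finitely many non-zero numbers $|\psi_g-\psi_h|$, taken over the edges with $z_gz_h>0$, followed by zeros. Then for every integer $n\ge1$,
\[
\sum_{\psi_g>T_n}z_g^2\le n,\qquad\text{where}\quad T_n=\frac{2+Q(1+b)}{1-2^{-\theta}}\sum_{i\ge1}\frac{a_i}{\max\{i,n\}^\theta}.
\]
\end{lemma}

\begin{proof}
Put $w(t)=\sum_{\psi_g>t}z_g^2$, which is finite and non-increasing for $t\ge0$. If $a_1=0$, then $w\equiv0$ by (\ref{star}). So let $a_1>0$, and put
\[
\Sigma_n=a_1+\dots+a_n,\qquad\ell_n=(2+Q(1+b))\,\Sigma_n/n^\theta.
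\]
We claim that for $s\ge0$,
\begin{equation}\label{halving}
w(s)\le2n\quad\Longrightarrow\quad w(s+\ell_n)\le n.
\end{equation}

Suppose that $w(s)\le 2n$ and $w(s+\ell_n)>n$, and put $\tau=\Sigma_n/n$, so that $a_n\le\tau<\ell_n$. For every $t\in[s+\tau,s+\ell_n]$, inequality (\ref{star}) gives
\[
n^\theta\le Q\sum_{g\sim h,\ \psi_h\le t<\psi_g}z_gz_h.
\]
We integrate over these $t$. An edge is counted on an interval of length at most $|\psi_g-\psi_h|$. As $z\le1$, the edges belonging to $a_1,\dots,a_n$ contribute at most $\Sigma_n$ in total. Any other edge with $z_gz_h>0$ has $|\psi_g-\psi_h|\le\tau$. If it is counted for some $t\ge s+\tau$, then both of its endpoints lie in $\{\psi>s\}$. Since $2z_gz_h\le z_g^2+z_h^2$, these edges contribute at most $\tau b\,w(s)/2\le b\Sigma_n$. Thus
\[
(\ell_n-\tau)n^\theta\le Q(1+b)\Sigma_n.
\]
Since $\tau n^\theta\le\Sigma_n$, this contradicts the definition of $\ell_n$, and (\ref{halving}) is proved.

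Choose $k\ge1$ with $w(0)\le2^kn$ and apply (\ref{halving}) with $2^{k-1}n,\dots,2n,n$ in turn. We get $w(\sum_{j<k}\ell_{2^jn})\le n$. Finally $\sum_{j\ge0}\ell_{2^jn}\le T_n$, because
\[
\sum_{j\ge0,\ 2^jn\ge i}(2^jn)^{-\theta}\le\frac{\max\{i,n\}^{-\theta}}{1-2^{-\theta}}.\qedhere
\]
\end{proof}

In the next two statements $\Gamma$ is non-amenable, $\theta=1$ and $Q=4/\lambda$.

\begin{corollary}\label{counting}
Given $A\ge1$ and $\beta\in(0,1)$, there is an integer $n_0=n_0(A,\beta,\lambda,b)$ with the following property. Let $z$ and $\psi\le1$ be as in lemma \ref{main}, and let $p\ge1$ be an integer. Suppose that for all $t\in(0,1]$, at most $pAt^{-1/\beta}$ edges satisfy $z_gz_h>0$ and $|\psi_g-\psi_h|>t$. Then $\sum_{\psi_g=1}z_g^2\le n_0p$.
\end{corollary}

\begin{proof}
The hypothesis gives $a_i\le(Ap/i)^\beta$, and so
\[
\sum_i\frac{a_i}{\max\{i,np\}}\le\Big(\frac1{1-\beta}+\frac1\beta\Big)\Big(\frac An\Big)^\beta.
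\]
Hence $T_{n_0p}<1$ for a large $n_0$ that does not depend on $p$.
\end{proof}

\begin{lemma}\label{decay}
Define $\alpha>0$ by $e^{2\alpha}=1+(Qb)^{-2}$. Let $B_0\subset\dots\subset B_j$ be finite sets that satisfy (\ref{star}). Suppose that for $i<j$, every neighbour $h$ of $B_i$ with $z_h>0$ lies in $B_{i+1}$. Then $\|z\|_{B_0}^2\le e^{-2\alpha j}\|z\|_{B_j}^2$.
\end{lemma}

\begin{proof}
Put $w_i=\|z\|^2_{B_i}$. By (\ref{star}) and the Cauchy-Schwarz inequality, $w_i\le Qb\sqrt{w_i(w_{i+1}-w_i)}$. Hence $w_{i+1}\ge e^{2\alpha}w_i$.
\end{proof}

\subsection{The Dirichlet problem at infinity}

\begin{proposition}\label{morse}
Let $\Gamma$ be non-amenable and hyperbolic. For every $k$ there is a $C$, depending only on $k$ and $\Gamma$, such that the following holds. Let $Y\ne\varnothing$ be $k$-quasi-convex, let $c$ be a well, and let $x:G\to K$ be a global minimiser. Suppose that either
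\begin{enumerate}
\item[(a)] $x$ is generated by a map $F$ that equals $c$ outside $Y$, or
\item[(b)] $c$ is attracting, and $x_g\to c$ as $g$ tends to any point of $\p G\setminus\overline Y$.
\end{enumerate}
Then $|x_s-c|\le CMe^{-\alpha d(s,Y)}$ for all $s\in G$.
\end{proposition}

\begin{proof}
Let $R$ be as in lemma \ref{cutoff}. We may assume that $L=d(s,Y)\ge R$. Let $\psi$ be the cut-off function for $Y$ and $s$.

In case (a) put $z=|x^N-c|/M$. By lemma \ref{caccioppoli}, (\ref{star}) holds for all subsets of $\{\psi>0\}$, and $z$ has finite support in this set. Corollary \ref{counting} with $p=1$ gives $\|z\|^2_{\B_{L-R}(s)}\le n_0$. Lemma \ref{decay} for the balls about $s$ then gives
\begin{equation}\label{pointwise}
z_s\le\sqrt{n_0}\,e^{-\alpha(L-R)}.
\end{equation}
Now let $N\to\infty$.

In case (b) fix $\eta>0$ and define $z$ as in lemma \ref{truncation}, with $F\equiv c$. Then $z$ tends to $0$ at each point of $\p G\setminus\overline Y$. By part (2) of that lemma, $z$ vanishes near each such point. The closure of $\{\psi>0\}$ is compact and disjoint from $\overline Y$, so $z$ again has finite support in $\{\psi>0\}$. By part (1), (\ref{star}) holds for all subsets of $\{\psi>0\}$, and (\ref{pointwise}) follows as before. Since $|x_s-c|\le Mz_s+\eta$, it remains to let $\eta\to0$.
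\end{proof}

\begin{theorem}\label{dirichlet}
Let $\Gamma$ be a Cayley graph of a non-elementary hyperbolic group. There are $C,\alpha>0$, depending only on $\Gamma$, such that the following holds for all $m$, $V$, $K$ and $\rho>0$. Let $(U_c)$ be any family of pairwise disjoint open subsets of $\p G$ indexed by wells, and put $\Hull_c=\Hull(\p G\setminus U_c)$. Then the minimal Dirichlet problem at infinity for $(U_c)$ has a solution $x$ with
\begin{equation}\label{estimate}
|x_g-c|\le CMe^{-\alpha d(g,\Hull_c)}\qquad\text{for all $g$ and $c$.}
\end{equation}
For an attracting well $c$, every solution of the problem satisfies (\ref{estimate}).
\end{theorem}

Here $d(g,\varnothing)=\infty$.

\begin{proof}
Fix three distinct points $\xi_1,\xi_2,\xi_3\in\p G$, and $R_0$ such that any two of them are joined by a geodesic passing within $R_0$ of the identity. Let $Y_c$ be the $R_0$-neighbourhood of $\Hull_c$. Let $g\in G$ and $c\ne c'$. The complements of $U_c$ and $U_{c'}$ cover $\p G$, so one of them contains two of the points $g\xi_i$. Hence $g\in Y_c\cup Y_{c'}$. The sets $G\setminus Y_c$ are thus pairwise disjoint, and there is an $F:G\to K$ with $F=c$ outside $Y_c$ for all $c$. Let $x$ be generated by $F$.

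If $\p G\setminus U_c$ has at least two points, then $Y_c$ is non-empty and uniformly quasi-convex, and $\overline{Y_c}\supset\p G\setminus U_c$. Both assertions about (\ref{estimate}) then follow from proposition \ref{morse}. Otherwise $F\equiv c$. We then apply the proposition to geodesic rays $Y$ whose closure contains $\p G\setminus U_c$ and which start arbitrarily far out. This shows that $x\equiv c$, and likewise for every solution if $c$ is attracting.

Finally, if $g\to\xi\in U_c$, then $d(g,\Hull_c)\to\infty$ by lemma \ref{walls}. So (\ref{estimate}) gives $x_g\to c$.
\end{proof}

\subsection{Other graphs and other boundaries}

For $\psi:G\to\R$, let $a_i(\psi)$ be the decreasing rearrangement of its increments. That is, $a_i(\psi)$ is the infimum of all $t\ge0$ such that fewer than $i$ edges have $|\psi_g-\psi_h|>t$.

\begin{theorem}\label{general}
Let $\Gamma$ be any infinite connected graph of bounded degree, and let $x$ be a minimiser generated by $F:G\to K$. Let $c$ be $\theta$-stable. Let $\psi:G\to[0,\infty)$ be such that $F=c$ on $\{\psi>0\}$ and
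\begin{equation}\label{lorentz}
\sum_{i\ge1}\frac{a_i(\psi)}{i^\theta}<\infty.
\end{equation}
Then $\sum_{\psi_g>t}|x_g-c|^2<\infty$ for every $t>0$. On a non-amenable graph this applies to every well, with $\theta=1$.
\end{theorem}

\begin{proof}
By lemma \ref{caccioppoli}, the main lemma applies to $z=|x^N-c|/M$, and $a_i\le a_i(\psi)$. By (\ref{lorentz}) and dominated convergence, there is an $n$, independent of $N$, with $T_n\le t$. So $\sum_{\psi_g>t}|x^N_g-c|^2\le nM^2$ for all $N$, and Fatou's lemma finishes the proof.
\end{proof}

Definition \ref{dp} makes sense for any compactification of $G$. Recall that a \emph{Floyd compactification} is the completion of $G$ when the edges at distance $n$ from $o$ are given length $\phi(n)$, for a positive, non-increasing, summable function $\phi$.

\begin{corollary}\label{compactifications}
For every $\rho>0$, the minimal Dirichlet problem at infinity is solvable for every family $(U_c)$ in each of the following cases.
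\begin{enumerate}
\item[(1)] $\Gamma$ is non-amenable, $\overline G$ is any Floyd compactification, and the indices $c$ are wells, or more generally $1$-stable.
\item[(2)] $G$ is a finitely generated non-elementary relatively hyperbolic group, $\p G$ is its Bowditch boundary, and the indices $c$ are wells.
\item[(3)] $\Gamma$ is hyperbolic with its visual compactification, $\#\B_n\le C_De^{\eps Dn}$ for all $n$, $\Gamma$ has an isoperimetric exponent $\theta>1-1/D$, and the indices $c$ are wells as in lemma \ref{stable}(2).
\end{enumerate}
\end{corollary}

\begin{proof}
In cases (1) and (3), let $\varrho$ be the metric of $\overline G$, and let $l_1\ge l_2\ge\cdots$ be the $\varrho$-distances between adjacent vertices. In case (1), $l_i\le\phi(n)$ for $i>b^{n+1}$, so $\sum l_i/i<\infty$. In case (3), $l_i\le Ci^{-1/D}$, so $\sum l_ii^{-\theta}<\infty$.

The open sets $O_c=\{a\in\overline G:\varrho(a,U_c)<\varrho(a,\p G\setminus U_c)\}$ are pairwise disjoint and contain $U_c$. Let $x$ be generated by a map $F$ with $F=c$ on $O_c\cap G$. For $\xi\in U_c$ and small $r>0$, the function $\psi=(r-\varrho(\cdot,\xi))_+$ vanishes outside $O_c$ and has $a_i(\psi)\le l_i$. By theorem \ref{general}, $x-c$ is square summable near $\xi$, so it tends to $0$ at $\xi$.

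In case (2) the group is non-amenable. By Gerasimov's theorem \cite{Ge}, the identity of $G$ extends to a continuous map from a Floyd compactification onto the Bowditch compactification. Apply (1) to the preimages of the sets $U_c$. If $g\to\xi\in U_c$, then all accumulation points of $g$ in the Floyd boundary lie in the preimage of $U_c$, so $x_g\to c$.
\end{proof}

Since $4D/(4D+1)>1-1/D$, case (3) contains the theorem of \cite{M2}. It also dispenses with the assumption made there that $\Gamma$ is visual.

\begin{remark}
On a Cayley graph, stability is close to necessary. Suppose that a global minimiser tends to $c$ on a non-empty open subset of the boundary of a hyperbolic group. Then its translates converge to the constant $c$, which is therefore a global minimiser. For example, let $V(u)=\frac14(1-u^2)^2$ and $K=[-1,1]$. If $\rho\lambda>1$, the local maximum $c=0$ is $1$-stable and can be prescribed. If $\rho\lambda<1$ it cannot, since the second variation at $0$ takes negative values.
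\end{remark}

Let $\Gamma$ be non-amenable, let $V(u)=\frac14(1-u^2)^2$, and let $\psi:G\to[-1,1]$ satisfy $\sum a_i(\psi)/i<\infty$. Theorem \ref{general}, applied to the positive and negative parts of $\psi$, gives a global minimiser that tends to $\pm1$ at infinity in $\{\psi=\pm1\}$. No weaker bound on $a_i(\psi)$ has this consequence.

\begin{proposition}\label{sharp}
Let $\Gamma$ be any infinite connected graph of bounded degree, let $V(u)=\frac14(1-u^2)^2$, and let $\rho>0$. Let $a_1\ge a_2\ge\dots>0$ satisfy $\sum a_i/i=\infty$. Then there is a $\psi:G\to[-1,1]$ with $a_i(\psi)\le a_i$ for all $i$, such that no global minimiser has the sign of $\psi$ at all but finitely many points of $\{|\psi|=1\}$.
\end{proposition}

\begin{proof}
Put $t_n=a_{b^{n+2}}$. By Cauchy condensation, $\sum t_n=\infty$. So there is a function $\psi$ of $|g|$ alone, with values in $[-1,1]$, which changes by at most $t_n$ from the sphere of radius $n$ to the next, and which takes each of the values $\pm1$ on infinitely many spheres. At most $b^{n+2}$ edges meet $\B_n$, and so $a_i(\psi)\le a_i$.

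It suffices to show that a global minimiser $x$ which is negative on the sphere of some radius $n\ge1$ has $x_o<0$, since the same then holds with the opposite sign. Let $x'=-|x|$ on $\B_{n-1}$ and $x'=x$ elsewhere. Then $W_{\B_{n-1}}(x')\le W_{\B_{n-1}}(x)$, so equality holds and $x'$ solves (\ref{AC}) on $\B_{n-1}$. Since $x'\le0$ on $\B_n$ and $V'(0)=0$, a zero of $x'$ in $\B_{n-1}$ would spread to all its neighbours, and eventually to the sphere. So $x$ has no zero in $\B_n$. Equality of the actions shows that $x$ does not change sign along any edge meeting $\B_{n-1}$. Hence $x_o<0$.
\end{proof}

\section{Measurable boundary data}\label{meas}

In this section $\Gamma$ is non-amenable and hyperbolic. We first show that a configuration with sparse interfaces is shadowed by a global minimiser. We then show that any measurable datum is realised almost everywhere by such a configuration.

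\subsection{Gluing distant interfaces}

Proposition \ref{morse} is of no use here, because the hull of all the interfaces may be all of $G$. We use instead one cut-off function for each vertex at which the minimiser has the wrong phase. By corollary \ref{counting}, the resulting error is proportional to the number of these vertices, and it can be absorbed.

\begin{proposition}\label{gluing}
Let $F$ be a map from $G$ to a finite set of attracting wells. Let $(Y_i)$ be a family of $k$-quasi-convex sets whose union $Y$ contains both endpoints of every edge along which $F$ changes. Suppose that for every $L$, the set
\[
X_L=\{g: d(g,Y_i)\le L+1\text{ for at least two indices }i\}
\]
is finite. Then every minimiser $x$ generated by $F$ satisfies $|x_g-F_g|\to0$ as $d(g,Y)\to\infty$.
\end{proposition}

\begin{proof}
If $Y=\varnothing$, then $F$ is constant, and lemma \ref{caccioppoli} with $B=G$ gives $x=F$. So let $Y\ne\varnothing$. Fix $\eta>0$, and let $\sigma$ and $z$ be given by lemma \ref{truncation} for $x^N$ and $F$. The set $\mathcal A=\{z>0\}$ is finite, and the lemma applies to every $B\subset G\setminus Y$. Let $R,A,\beta$ be as in lemma \ref{cutoff} and $n_0$ as in corollary \ref{counting}. Choose an integer $L\ge R+1$, independent of $N$, with
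\begin{equation}\label{L}
(b+1)\,n_0\,e^{-2\alpha(L-R-1)}\le\sigma^2/2.
\end{equation}
Put $X=X_L$, $T=\{g\in\mathcal A:d(g,Y)\ge L\}$ and $p=\#T+b\,\#X$. We shall prove that
\begin{equation}\label{Tbound}
\#T\le(b+2b^{L+1})\,\#X.
\end{equation}
We may assume that $p\ge1$.

\emph{Step 1: a bound on the mass.} Let $T_i=\{s\in T\setminus X:d(s,Y_i)=L\}$. These sets are pairwise disjoint. For $s\in T_i$, let $\psi^s$ be the cut-off function for $Y_i$ and $s$. Define
\[
\psi_g=\begin{cases}
0&\text{if }g\in X,\\
1&\text{if }g\notin X\text{ and }d(g,Y)\ge L,\\
\max_{s\in T_i}\psi^s_g&\text{if }g\notin X\text{ and }d(g,Y_i)<L.
\end{cases}
\]
In the last case $i$ is unique, and an empty maximum is $0$. Note that $\psi=0$ on $Y$.

Consider an edge $gh$ with both endpoints in $\mathcal A\setminus X$. If both have distance at least $L$ from $Y$, then $\psi_g=\psi_h=1$. If $d(h,Y_i)<L\le d(g,Y)$, then $g\in T_i$ and $h\in\B_{L-R}(g)$, so again $\psi_g=\psi_h=1$. If both have distance less than $L$ from $Y$, then they have the same index $i$, and $|\psi_g-\psi_h|\le\max_{s\in T_i}|\psi^s_g-\psi^s_h|$.

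So for $0<t\le1$, at most $\#T\cdot At^{-1/\beta}+b\,\#X\le pAt^{-1/\beta}$ edges within $\mathcal A$ have $|\psi_g-\psi_h|>t$. Corollary \ref{counting} gives
\begin{equation}\label{mass}
\sum_{\psi_g=1}z_g^2\le n_0p.
\end{equation}

\emph{Step 2: absorption.} Let $T'=\{g\in T:d(g,X)>L\}$. For $j\le L-R$, let $B_j$ be the set of endpoints of paths in $\mathcal A$ of length at most $j$ that start in $T'$. Such paths avoid $X$.

We claim that $\psi=1$ on $B_j$. This is clear for an endpoint $h$ with $d(h,Y)\ge L$. Otherwise, let $s$ be the last vertex of the path with $d(s,Y)\ge L$. All later vertices have the same index $i$, so $s\in T_i$, and $\psi_h\ge\psi^s_h=1$. This proves the claim. In particular $B_j\subset G\setminus Y$, and lemma \ref{decay} applies to $B_1\subset\dots\subset B_{L-R}$.

By lemma \ref{truncation}(2), every $g\in T'$ is within distance $1$ of a vertex $h$ with $z_h\ge\sigma$, and this vertex lies in $B_1$. With (\ref{mass}) and (\ref{L}) we obtain
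\[
\sigma^2\,\#T'\le(b+1)\|z\|^2_{B_1}\le(b+1)e^{-2\alpha(L-R-1)}n_0p\le\sigma^2p/2.
\]
Since $\#T\le\#T'+b^{L+1}\#X$, inequality (\ref{Tbound}) follows.

The bound (\ref{Tbound}) does not depend on $N$. If $|x_g-F_g|>\eta$ and $d(g,Y)\ge L$, then $g\in T$ for all large $N$ in the subsequence. So there are only finitely many such $g$, and none once $d(g,Y)$ is large enough.
\end{proof}

\subsection{Sparse configurations with given boundary values}

\begin{lemma}\label{sparse}
Let $\nu$ be a finite Borel measure on $\p G$, and let $f$ be a Borel map from $\p G$ to a finite set $\mathcal Z$. There are a map $F:G\to\mathcal Z$ and walls $Y_i$, with union $Y$, such that
\begin{enumerate}
\item[(1)] $Y$ contains both endpoints of every edge along which $F$ changes;
\item[(2)] the sets $X_L$ of proposition \ref{gluing} are finite;
\item[(3)] for $\nu$-almost every $\zeta$, if $g\to\zeta$ conically, then $d(g,Y)\to\infty$ and eventually $F_g=f(\zeta)$.
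\end{enumerate}
\end{lemma}

\begin{proof}
Let $q=\#\mathcal Z$. Choose integers $\Lambda_n\ge2$ which tend to infinity so slowly that the numbers $\mathcal N_n=\mathcal N(2\Lambda_n+2)$ of lemma \ref{packing} satisfy $\sum1/\mathcal N_n=\infty$. We construct balls $\mathcal O_i=\mathcal O(\xi_i,r_i)$ with labels in $\mathcal Z$, finitely many at each stage, and number them in order of construction. Their spheres $\{\zeta\in\p G:d_\eps(\zeta,\xi_i)=r_i\}$ will be $\nu$-null. We also construct compact sets $\varnothing=Z_0\subset Z_1\subset\cdots\subset\p G$.

\emph{Stage $n$.} If $\nu(\p G\setminus Z_{n-1})=0$, we stop. Otherwise, by inner regularity, there is a compact set $Z$ on which $f$ is constant, which is disjoint from $Z_{n-1}$ and from all earlier spheres, and which has $\nu(Z)\ge\nu(\p G\setminus Z_{n-1})/(2q)$. Choose $r\in(0,1/n)$ so small that, for all $\xi\in Z$ and all earlier balls,
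\[
d_\eps(\xi,Z_{n-1})\ge2\Lambda_nr\quad\text{and}\quad|d_\eps(\xi,\xi_i)-r_i|\ge2\Lambda_nr.
\]
Take a maximal $r$-separated subset of $Z$. By lemma \ref{packing} and greedy colouring, it splits into $\mathcal N_n$ classes, within each of which distinct points are more than $(2\Lambda_n+2)r$ apart. For one of these classes, the set $Z'$ of points of $Z$ within distance $r$ of the class has $\nu(Z')\ge\nu(Z)/\mathcal N_n$. The new balls are centred at the points of this class, have radii in $(r,2r)$ chosen so that their spheres are null, and carry the label $f(Z)$. Put $Z_n=Z_{n-1}\cup Z'$.

Since $\nu(\p G\setminus Z_n)\le(1-1/(2q\mathcal N_n))\,\nu(\p G\setminus Z_{n-1})$, the union of the $Z_n$ has full measure. Write $n(j)$ for the stage of the ball $\mathcal O_j$. By construction,
\begin{align}
|d_\eps(\xi_i,\xi_j)-r_i|&\ge\Lambda_{n(j)}r_j\qquad\text{for }i<j,\label{sep1}\\
d_\eps(\zeta,\xi_j)&\ge\Lambda_{n(j)}r_j\qquad\text{for }\zeta\in Z_{n(j)-1}.\label{sep2}
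\end{align}
Moreover, a point $\zeta\in\bigcup Z_n$ lies on none of the spheres, and there is a last ball containing it, whose label is $f(\zeta)$.

A vertex $g\in\mathcal O_j$ has $e^{-\eps|g|}\le\eps r_j$, so each vertex lies in only finitely many balls. Let $F_g$ be the label of the last ball containing $g$, or a fixed $c_*\in\mathcal Z$ if there is none. Let $Y_i=Y(\xi_i,r_i)$. If $F$ changes along an edge, then some ball contains exactly one of its endpoints. This proves (1).

For (2), let $g$ be within distance $L$ of $Y_i$ and $Y_j$, where $i<j$. By (\ref{sep1}) and (\ref{wall}),
\begin{equation}\label{sep3}
(\Lambda_{n(j)}-1)r_j\le2C_Le^{-\eps|g|}\le2C_L^2r_j.
\end{equation}
This leaves only finitely many $j$, and for each of them it bounds $|g|$.

For (3), let $\zeta\in Z_n$ and let $g\to\zeta$ conically, so that $d_\eps(g,\zeta)\le C'e^{-\eps|g|}$ by (\ref{ray}). Fix $L$. If $g\in\mathcal O_j$ or $d(g,Y_j)\le L$, then (\ref{wall}) and the bound $e^{-\eps|g|}\le\eps r_j$ on $\mathcal O_j$ give $d_\eps(\zeta,\xi_j)\le C''r_j$, with $C''$ independent of $g$ and $j$. By (\ref{sep2}), only finitely many $j$ satisfy this inequality. For each of them $d_\eps(\zeta,\xi_j)\ne r_j$. So for $g$ close to $\zeta$, we have $d(g,Y_j)>L$ by (\ref{wall}), and $g\in\mathcal O_j$ if and only if $\zeta\in\mathcal O_j$. Hence $d(g,Y)>L$ and $F_g=f(\zeta)$.
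\end{proof}

\subsection{The Dirichlet problem for measurable data}

\begin{theorem}\label{measurable}
Let $\Gamma$ be a non-amenable hyperbolic graph of bounded degree, for instance a Cayley graph of a non-elementary hyperbolic group. Let $\nu$ be a finite Borel measure on $\p G$, and let $f$ be a Borel map from $\p G$ to a finite set of attracting wells. Then for every $\rho>0$ there is a global minimiser $x:G\to K$ such that, for $\nu$-almost every $\zeta\in\p G$,
\[
x_g\to f(\zeta)\quad\text{as $g\to\zeta$ conically.}
\]
In particular, this holds for isolated wells if $m=1$, and for non-degenerate wells for every $m$.
\end{theorem}

\begin{proof}
Let $x$ be generated by the map $F$ of lemma \ref{sparse}. Walls are uniformly quasi-convex, so proposition \ref{gluing} applies. Together with lemma \ref{sparse}(3), it gives the convergence. The last sentence follows from lemma \ref{examples}.
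\end{proof}

\begin{remark}
Unlike a bounded harmonic function, $x$ is not determined by its boundary values almost everywhere, even approximately. Fix $\eta>0$, an attracting well $c_*$, and $L$ as in (\ref{L}). If all the $\Lambda_n$ are large, then $X_L=\varnothing$ by (\ref{sep3}), and so $T=\varnothing$ by (\ref{Tbound}). If in addition all radii are small, then $|x-c_*|\le\eta$ on any finite set given in advance, whatever $f$ is. So for a double-well potential there are global minimisers that tend to $c_0$ almost everywhere and are close to $c_1$ on an arbitrarily large ball.
\end{remark}

\section{The asymptotic Plateau problem}\label{plateau}

A partition $G=\mathcal D_1\sqcup\dots\sqcup\mathcal D_q$ is \emph{minimal} if reassigning finitely many vertices never reduces the number of edges between different parts, counted among the edges that meet those vertices. For $q=2$, minimal partitions asymptotic to complementary regular open sets were obtained in \cite{M1} by letting $\rho\to0$. Since we allow $V$ to take the value $\infty$, no limit is needed.

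\begin{theorem}
Let $\Gamma$ be a Cayley graph of a non-elementary hyperbolic group. There is an $R_1$, depending only on $\Gamma$, such that the following holds for every $q\ge2$.
\begin{enumerate}
\item[(1)] For pairwise disjoint open sets $U_1,\dots,U_q\subset\p G$, there is a minimal partition such that, for each $j$, the part $\mathcal D_j$ contains all vertices in some neighbourhood of $U_j$ in $\overline G$. For every such partition, $G\setminus\mathcal D_j$ lies within distance $R_1$ of $\Hull(\p G\setminus U_j)$.
\item[(2)] For a Borel partition $\p G=D_1\sqcup\dots\sqcup D_q$ and a finite Borel measure $\nu$ on $\p G$, there is a minimal partition such that, for each $j$ and $\nu$-almost every $\zeta\in D_j$, every geodesic ray to $\zeta$ eventually stays in $\mathcal D_j$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $V=0$ at the standard basis vectors $e_1,\dots,e_q$ of $\R^q$ and $V=\infty$ elsewhere. Let $K$ be the convex hull of these vectors, and let $\rho=1$. Then (\ref{K}) holds, $M=\sqrt2$, and the wells are attracting by lemma \ref{examples}(3). A map of locally finite action is a partition $\mathcal D_j=\{x=e_j\}$, and its action counts the edges between different parts. So global minimisers are exactly the minimal partitions. Statement (2) is now theorem \ref{measurable}. Statement (1) is theorem \ref{dirichlet}, with $R_1$ chosen so that $Ce^{-\alpha R_1}<1$.
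\end{proof}

\end{document}
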